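\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddiv}{\mathrm{div}}

\begin{document}

\title[]{A Short Proof of the Area Bound for Free Boundary Minimal Submanifolds in a Spherical Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp area bound of Freidin--McGrath for free boundary minimal submanifolds of dimension four or six in a spherical cap. A comparison of boundary integrals replaces their calibration vector field.
\end{abstract}

\maketitle

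\section{Introduction}
\label{S:intro}

Among the free boundary minimal submanifolds of a euclidean ball, the flat disks through the center have least area. This is due to Fraser--Schoen \cite[Theorem 5.4]{FS} for surfaces and to Brendle \cite{Brendle} in every dimension. Freidin--McGrath proved the spherical counterpart, first for surfaces \cite{FM2} and then in dimensions four and six \cite{FM}. We give a shorter, self-contained proof of their theorem, including the case of equality.

\begin{theorem}[Freidin--McGrath]
\label{Tmain}
Let $k\in\{2,4,6\}$ and $0<R\leq \pi/2$. Every free boundary minimal submanifold $\Sigma^k$ of a geodesic ball $B^n_R\subset\Sph^n$ satisfies $|\Sigma|\geq |B^k_R|$, where $B^k_R$ is a totally geodesic $k$-ball of radius $R$. Equality holds only when $\Sigma$ is such a ball.
\end{theorem}

Here a \emph{free boundary minimal submanifold} is a compact, properly immersed minimal submanifold that meets $\partial B^n_R$ orthogonally. Proper means that $\partial\Sigma$ is the full preimage of $\partial B^n_R$. Volumes are counted with multiplicity, and the codimension is arbitrary.

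Following Brendle, the proof in \cite{FM} builds a vector field that is singular at a point $y\in\partial\Sigma$, is tangent to $\partial B^n_R$, and has divergence at most one. It is assembled from radial fields whose poles fill a geodesic ray leaving the ball at $y$. Most of the work concerns the weight given to each pole. One has to find it (for $k=6$, from a system of differential equations), prove that it is nonnegative, evaluate its integral, and estimate the resulting singular integral. The hemisphere is treated separately.

We do not construct such a field. Let $D$ be a totally geodesic ball through $y$ with the same center and radius as $B^n_R$, and put $\lambda=|\Sigma|/|D|$. The argument has three steps.
\begin{enumerate}[label=(\roman*).]
\item Apply the divergence theorem to one smooth radial field, with pole outside the ball, on $\Sigma$ and on $D$. Subtracting $\lambda$ times the second identity from the first removes the volumes and leaves an inequality between boundary integrals.
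\item Read this as a differential inequality in the position of the pole. It shows that the relevant integrals over $\partial\Sigma$ are at most $\lambda$ times those over $\partial D$.
\item Let the pole tend to $y$. The leading integrand concentrates like a Poisson kernel, and in the limit $1\leq\lambda$.
\end{enumerate}
No weight or normalizing constant has to be computed, the divergence theorem is applied only to smooth fields, and the hemisphere is not a special case.

The ingredients come from \cite{FM}. Up to constant factors, our radial fields are the fields $\Psi_{\gamma(s)}$ of that paper, with the same ray of poles. The identities of Lemma \ref{Lderiv} are implicit in its tangency calculations, and it too uses the totally geodesic ball to identify a constant. The simplification comes from subtracting the model ball at the outset, so that only signs have to be tracked. The argument can be viewed as dual to the construction in \cite{FM}, and it gives no new dimensions.

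For embedded hypersurfaces, Zhu \cite{Zhu} obtained the lower bound by a different method, based on widths. Naff--Zhu \cite{NZ} discuss the vector field method in space forms and apply it to minimal submanifolds through a prescribed point.

\section{Notation and auxiliary results}
\label{S:notation}

Regard $\Sph^n$ as the unit sphere of $\R^{n+1}$, and write $B_R=\{x\in\Sph^n : x\cdot p\geq\cos R\}$. Let $\Sigma$ be as in Theorem \ref{Tmain}, and let $\nabla$, $\ddiv$ and $\Delta$ be its intrinsic operators. For $z\in\R^{n+1}$, let $z^\perp$ be the component of $z$ orthogonal to $\R x\oplus T_x\Sigma$. Minimality and the free boundary condition say that
\begin{equation}
\label{Emin}
\Delta x=-kx \quad\text{on }\Sigma,
\qquad
\eta=\frac{(\cos R)\,x-p}{\sin R}\quad\text{on }\partial\Sigma,
\end{equation}
where $\eta$ is the outward unit conormal. The boundary is nonempty, since otherwise the positive function $x\cdot p$ would have integral zero.

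Fix $y\in\partial\Sigma$ and let $D=B_R\cap(\R y\oplus T_y\Sigma)$. By \eqref{Emin}, $p\in\R y\oplus T_y\Sigma$. Hence $D$ is a totally geodesic $k$-ball with center $p$ and radius $R$, and it also satisfies \eqref{Emin}. Write $y=(\cos R)p+(\sin R)e$, where $e\perp p$. For $s\in(R,\pi]$ put
\[
\gamma=(\cos s)p+(\sin s)e,\qquad
\rho=1-x\cdot\gamma,\qquad
\delta=\cos R-\cos s .
\]
The pole $\gamma$ lies outside $B_R$. Thus $\delta>0$, and $0<\rho\leq2$ on $B_R$. From \eqref{Emin} and $(\sin s)\,\partial_s\gamma=(\cos s)\gamma-p$ we read off
\begin{align}
\label{Eint}
\Delta\rho&=k(1-\rho), & |\nabla\rho|^2&=\rho(2-\rho)-|\gamma^\perp|^2 &&\text{on }\Sigma,\\
\label{Ebdry}
(\sin R)\,\partial_\eta\rho&=\rho\cos R-\delta, & (\sin s)\,\partial_s\rho&=\delta+\rho\cos s &&\text{on }\partial B_R.
\end{align}

\begin{definition}
\label{Dbracket}
Let $\lambda=|\Sigma|/|D|$. For a continuous function $f$ on $\partial B_R$, set
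\[
[f]=\int_{\partial\Sigma}f-\lambda\int_{\partial D}f .
\]
Define also
\[
G_2=\rho^{-1},\qquad G_4=\rho^{-1}+\rho^{-2},\qquad G_6=3\rho^{-1}+3\rho^{-2}+2\rho^{-3}.
\]
\end{definition}

The brackets $[G_j]$ are smooth functions of $s\in(R,\pi]$. We write $G_j'$ for $dG_j/d\rho$.

\begin{lemma}
\label{Lflux}
We have $[1]\leq0$, and for every $s\in(R,\pi]$,
\begin{equation}
\label{Eflux}
\delta\,[G_k]+\sin R\int_\Sigma|G_k'|\,|\gamma^\perp|^2=\cos R\,[\rho\,G_k].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eint},
\[
-\ddiv(\rho^{-i}\nabla\rho)=(2i-k)\rho^{-i}+(k-i)\rho^{1-i}-i\rho^{-i-1}|\gamma^\perp|^2 .
\]
Sum these with the coefficients of $G_k$. The terms not involving $\gamma^\perp$ add up to a constant $a_k$, namely $a_2=1$ and
\[
a_4=(3-2\rho^{-1})+2\rho^{-1}=3,\qquad
a_6=3(5-4\rho^{-1})+3(4\rho^{-1}-2\rho^{-2})+6\rho^{-2}=15 .
\]
So $-\ddiv(G_k\nabla\rho)=a_k-|G_k'|\,|\gamma^\perp|^2$. The divergence theorem and \eqref{Ebdry} give
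\[
\int_{\partial\Sigma}(\delta-\rho\cos R)\,G_k+\sin R\int_\Sigma|G_k'|\,|\gamma^\perp|^2=a_k\sin R\,|\Sigma| .
\]
The same identity holds for $D$, where $\gamma^\perp=0$ because $\gamma$ is in the span of $p$ and $y$. Subtracting $\lambda$ times that identity gives \eqref{Eflux}.

When $s=\pi$, we have $\rho=\delta=1+\cos R$ on $\partial B_R$. Then $(\delta-\rho\cos R)G_k$ is a positive constant there, and \eqref{Eflux} gives $[1]\leq0$.
\end{proof}

The next proposition reduces the theorem to finding the sign of the right side of \eqref{Eflux}.

\begin{prop}
\label{Preduce}
If $[\rho\,G_k]\leq0$ for all $s\in(R,\pi)$, then $\lambda\geq1$, with equality only if $\Sigma=D$.
\end{prop}

\begin{proof}
Let $\varepsilon=s-R\searrow0$. Then $\delta=(1+o(1))\,\varepsilon\sin R$, and uniformly on $\partial B_R$,
\[
2\rho=2(1-\cos\varepsilon)+\frac{\sin s}{\sin R}\,|x-y|^2=(1+o(1))\left(\varepsilon^2+|x-y|^2\right).
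\]
Let $\Gamma$ be a closed immersed $(k-1)$-manifold with $m$ sheets through $y$. Write each sheet near $y$ as a graph over its tangent plane and rescale by $1/\varepsilon$. Dominated convergence gives
\[
\int_\Gamma\frac{\varepsilon}{(\varepsilon^2+|x-y|^2)^{k/2}}\;\longrightarrow\; m\int_{\R^{k-1}}\frac{dw}{(1+|w|^2)^{k/2}} .
\]
The leading term of $G_k$ is a positive multiple of $\rho^{-k/2}$. The other terms are bounded by a multiple of $|x-y|^{2-k}$, which is integrable on $\Gamma$, so they contribute $O(\varepsilon)$ to $\delta\int_\Gamma G_k$. Taking $\Gamma=\partial\Sigma$ and $\Gamma=\partial D$, we get
\[
\delta\,[G_k]\longrightarrow A\,(m-\lambda),
\]
where $A>0$ is a constant and $m\geq1$ is the multiplicity of $\partial\Sigma$ at $y$. By hypothesis the right side of \eqref{Eflux} is nonpositive, and $|G_k'|\geq1/4$ because $\rho\leq2$. Since $\gamma\to y$, we conclude that
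\[
A\,(m-\lambda)+\frac{\sin R}{4}\int_\Sigma|y^\perp|^2\leq0 .
\]
In particular $\lambda\geq m\geq1$.

Suppose $\lambda=1$. Then $m=1$ and $y^\perp\equiv0$, so the spherical gradient of the distance to $y$ is tangent to $\Sigma$. Let $x$ be an interior point of $\Sigma$. The shortest arc from $x$ to $y$ is a flow line of minus this gradient, and it stays in the interior of $B_R$ until it reaches $y$. As $\Sigma$ is compact, the whole arc therefore lies on $\Sigma$. It arrives at $y$ tangent to $T_y\Sigma=T_yD$, so $x\in D$. Thus $\Sigma$ is properly immersed in $D$, and so it covers $D$. The covering has degree $\lambda=1$.
\end{proof}

\section{Moving the pole}
\label{S:pole}

\begin{lemma}
\label{Lderiv}
The following hold on $\partial B_R$.
\begin{enumerate}[label=\emph{(\roman*).}]
\item $\partial_s(G_2\sin^2s)=\bigl(G_2\cos R-\delta\,G_4\bigr)\sin s$.
\item $\partial_s(G_4\sin^4s)=\bigl((G_2+2G_4)\cos R-\delta\,G_6\bigr)\sin^3s$.
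\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Ebdry}, the left sides are respectively
\[
\bigl(\rho^{-1}\cos s-\delta\rho^{-2}\bigr)\sin s
\qquad\text{and}\qquad
\bigl((3\rho^{-1}+2\rho^{-2})\cos s-\delta(\rho^{-2}+2\rho^{-3})\bigr)\sin^3s .
\]
Now substitute $\cos s=\cos R-\delta$.
\end{proof}

\subsection*{The 4 dimensional case}

\begin{lemma}
\label{L4}
If $k=4$, then $[G_2]\leq0$ on $(R,\pi)$.
\end{lemma}

\begin{proof}
Since $\rho\,G_4=1+G_2$ and $\cos R\geq0$, Lemma \ref{Lflux} gives $\delta[G_4]\leq[G_2]\cos R$. By Lemma \ref{Lderiv}.(i), $[G_2]\sin^2s$ is then nondecreasing in $s$, and it vanishes at $s=\pi$.
\end{proof}

\subsection*{The 6 dimensional case}

\begin{lemma}
\label{L6}
If $k=6$, then $[G_4]\leq0$ and $[G_2]\leq0$ on $(R,\pi)$.
\end{lemma}

\begin{proof}
Since $\rho\,G_6=3+G_2+2G_4$, Lemma \ref{Lflux} gives $\delta[G_6]\leq[G_2+2G_4]\cos R$. By Lemma \ref{Lderiv}.(ii), $[G_4]\sin^4s$ is nondecreasing. It vanishes at $s=\pi$, so $[G_4]\leq0$.

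Lemma \ref{Lderiv}.(i) now shows that $f=[G_2]\sin^2s$ satisfies $f'\geq f\cos R/\sin s$ on $(R,\pi)$. So $f$ is nondecreasing wherever it is positive. Since $f(\pi)=0$, it is nowhere positive.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}
\label{S:proof}

For $k=2,4,6$, the bracket $[\rho\,G_k]$ equals respectively
\[
[1],\qquad [1]+[G_2],\qquad 3[1]+[G_2]+2[G_4].
\]
In each case every term is nonpositive on $(R,\pi)$, by Lemmas \ref{Lflux}, \ref{L4} and \ref{L6}. Proposition \ref{Preduce} gives $|\Sigma|\geq|D|=|B^k_R|$, with equality only if $\Sigma=D$. \qed

\begin{remark}
The proof of Proposition \ref{Preduce} shows that $|\Sigma|\geq m\,|B^k_R|$ whenever $\partial\Sigma$ has a point of multiplicity $m$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Brendle}
S.~Brendle, \emph{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. \textbf{22} (2012), 621--626.

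\bibitem{FS}
A.~Fraser and R.~Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. \textbf{226} (2011), 4011--4030.

\bibitem{FM}
B.~Freidin and P.~McGrath, \emph{Area bounds for free boundary minimal surfaces in a geodesic ball in the sphere}, arXiv:1810.05046.

\bibitem{FM2}
B.~Freidin and P.~McGrath, \emph{Sharp area bounds for free boundary minimal surfaces in conformally Euclidean balls}, arXiv:1510.01988.

\bibitem{NZ}
K.~Naff and J.~J.~Zhu, \emph{The prescribed point area estimate for minimal submanifolds in constant curvature}, arXiv:2206.08302.

\bibitem{Zhu}
J.~J.~Zhu, \emph{Widths of balls and free boundary minimal submanifolds}, arXiv:2203.10031.

\end{thebibliography}

\end{document}
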